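\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
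\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{ques}[defi]{Question}
\newtheorem{nota}[defi]{Notation}
\newtheorem{noth}[defi]{}

\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{thm}[defi]{Theorem}

\begin{document}

\begin{center}
{\bf\Large On Denominators in Maschke's Theorem\\ and Periods of Algebraic Tori}

\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $G$ be a finite group and $L$ a $\ZZ G$-lattice of rank $n$. We prove that $L$ contains a direct sum of irreducible sublattices with quotient annihilated by $\lcm(1,\ldots,n)$. The sum can be chosen to split any given chain of submodules of $\QQ L$, and no smaller number works for all $G$ and $L$. We also prove that multiplication by $\lcm\{d:\varphi(d)\leq n\}$ on $L$ factors through a permutation lattice. Both numbers have size $\exp(n+o(n))$, whereas the classical bound, which comes from Minkowski's bound on $|G|$, is at least $2^nn!$. This leads to a version of Maranda's Theorem whose precision is logarithmic in the rank, and to an asymptotically sharp bound for the periods of torsors under $n$-dimensional tori.

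\smallskip

\noindent
{\bf Keywords:} integral representation, Maschke's Theorem, maximal order, permutation lattice, algebraic torus, space group

\smallskip

\noindent
{\bf MR Subject Classification:} 20C10, 20C11, 16H10, 11E72, 20H15
\end{abstract}

\section{Introduction}\label{sec intro}

Let $G$ be a finite group, let $L$ be a $\ZZ G$-lattice of rank $n$, and let $V:=\QQ L$. By Maschke's Theorem, every chain
\begin{equation}\label{eqn chain}
\{0\}=V_0\subseteq V_1\subseteq\cdots\subseteq V_s=V
\end{equation}
of $\QQ G$-submodules has a {\sl splitting}, that is, a family of submodules $U_1,\ldots,U_s$ with $V_j=V_{j-1}\oplus U_j$ for all $j$. The lattice $L$ rarely decomposes along with $V$. We call the exponent of the finite group
$$L\big/\big((L\cap U_1)\oplus\cdots\oplus (L\cap U_s)\big)$$
the {\sl denominator} of the splitting. It is the least $d\in\NN$ such that $d\pi_j(L)\subseteq L$ for all the projections $\pi_j:V\to U_j$.

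It is classical that there is always a splitting whose denominator divides $|G|$. This estimate lies behind the theorems of Higman \cite{Higman} on extensions of lattices and of Maranda \cite{Maranda} on congruences between them. Jacobinski's conductor formula \cite{Jacobinski} improves it by a character degree and a different. For these results see \cite[\S 27, \S 29, \S 30]{CR}, and for the description of lattices as subdirect sums see Plesken \cite{Plesken}.

Often only the rank $n$ is given and the group is unknown, as happens for space groups of a given dimension or for character lattices of tori. One then replaces $|G|$ by the least common multiple of the orders of the finite subgroups of $\GL_n(\ZZ)$, which by Minkowski \cite{Minkowski} is
$$M(n)=\prod_p p^{\sum_{i\geq 0}\lfloor n/(p^i(p-1))\rfloor}\,.$$
This is a multiple of $2^nn!$, and each of its $p$-parts grows exponentially with $n$. We know of no better bound in the literature that depends on $n$ alone. The problem we address is to find the least integer that can replace $|G|$ for all lattices of rank $n$. With $\varphi$ denoting Euler's function, set
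$$\ell(n):=\lcm(1,2,\ldots,n)\quad\text{ and }\quad e(n):=\lcm\{d\in\NN:\varphi(d)\leq n\}\,.$$
Our first main result solves the problem for every $n$.

\begin{thm}\label{thm maschke}
Let $n\in\NN$.

\smallskip

{\rm (a)}\, Let $G$ be a finite group and $L$ a $\ZZ G$-lattice of rank $n$. Then every chain of $\QQ G$-submodules of $\QQ L$ has a splitting whose denominator divides $\ell(n)$. In particular, there are irreducible sublattices $L_1,\ldots,L_s$ with
$$\ell(n)L\subseteq L_1\oplus\cdots\oplus L_s\subseteq L\,.$$

{\rm (b)}\, Every positive integer that can replace $\ell(n)$ in either assertion of {\rm (a)}, for all $G$ and $L$, is a multiple of $\ell(n)$.
\end{thm}

Thus the prime powers that one needs as denominators are at most $n$. For instance, $\ell(8)=840$, while $M(8)=1393459200$.

The order of $G$ has a second familiar property: multiplication by $|G|$ on $L$ factors through a permutation lattice. This is why the period of a torsor under an algebraic torus divides the degree of a splitting field. For an individual torus, the period of a generic torsor was expressed in terms of the character lattice by Merkurjev \cite{Merkurjev}; see Wong \cite{Wong} for groups of multiplicative type. Our second main result is a bound in terms of the rank.

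\begin{thm}\label{thm perm}
Let $n\in\NN$.

\smallskip

{\rm (a)}\, Let $G$ be a finite group and $L$ a $\ZZ G$-lattice of rank $n$. Then $e(n)\id_L$ factors through a permutation $\ZZ G$-lattice.

\smallskip

{\rm (b)}\, Every positive integer that can replace $e(n)$ in {\rm (a)}, for all $G$ and $L$, is a multiple of $\ell(n+1)$.
\end{thm}

Here a small gap remains. The $p$-parts of $e(n)$ and $\ell(n+1)$ agree unless $p^a-p^{a-1}\leq n\leq p^a-2$ for some $a\geq 2$, in which case they differ by a factor $p$. This can only happen for $p\leq\sqrt{n}+1$. By the Prime Number Theorem, both numbers are therefore $\exp(n+o(n))$.

From Theorem~\ref{thm maschke} we obtain the following. Part (b) should be compared with Maranda's hypothesis $k>\nu_p(|G|)$.

\begin{cor}\label{cor lattices}
Let $G$ be a finite group, let $L$ and $L'$ be $\ZZ G$-lattices of ranks $n$ and $n'$, and let $p$ be a prime.

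\smallskip

{\rm (a)}\, The group $\Ext^1_{\ZZ G}(L,L')$ is annihilated by $\ell(n+n')$.

\smallskip

{\rm (b)}\, If $p^k>2n$ and $L/p^kL\cong L'/p^kL'$ as $\ZZ G$-modules, then $\ZZ_{(p)}L\cong\ZZ_{(p)}L'$.

\smallskip

{\rm (c)}\, Suppose that $\QQ L$ is absolutely simple, and that $L'\subseteq L$ and $L'\not\subseteq pL$. If $p^a$ is the $p$-part of the exponent of $L/L'$, then $a\leq 2\lfloor\log_p(2n)\rfloor+1$.
\end{cor}

Theorem~\ref{thm perm} has the following consequences.

\begin{cor}\label{cor tori}
Let $n\in\NN$.

\smallskip

{\rm (a)}\, The period of every torsor under an $n$-dimensional torus over a field divides $e(n)$. The least common multiple of all these periods is divisible by $\ell(n+1)$, and hence is $\exp(n+o(n))$.

\smallskip

{\rm (b)}\, Let $\Gamma$ be an $n$-dimensional space group with translation lattice $L$. For a suitable choice of origin, the translation parts of all elements of $\Gamma$ lie in $e(n)^{-2}L$.
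\end{cor}

The proof of Theorem~\ref{thm maschke} is local at each prime $p$. Its starting point is an estimate for the averaging operator of a $p$-group. Applied to a lattice of homomorphisms, that estimate would only bound the $p$-part of a single projection by about $n^2/4$. To reach the bound $n$ we apply it to the subgroups in Roquette's description of the simple rational modules of a Sylow $p$-subgroup $P$. This yields a maximal order in $\End_{\QQ P}(V)$ all of whose elements have small denominator. Averaging from $P$ to $G$ does not preserve orthogonality of projections, so a last step is needed. It uses duality for the trace form and the diagonalization of $p$-adic norms.

\medskip

Section~\ref{sec prelim} fixes notation and recalls facts on maximal orders. The estimate for averaging operators is proved in Section~\ref{sec average}, and Roquette's Theorem is recalled in Section~\ref{sec roquette}. Sections~\ref{sec cyclic} and \ref{sec two} treat the cyclic and the non-cyclic groups occurring in that theorem; the latter arise only for $p=2$. Section~\ref{sec sylow} contains the passage from $P$ to $G$. The results stated above are proved in Section~\ref{sec proofs}.

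\section{Preliminaries on lattices and orders}\label{sec prelim}

All modules are finitely generated left modules, unless stated otherwise. Our references for orders and their lattices are \cite{CR} and \cite{Reiner}.

\begin{nota}\label{nota basic}
(a)\, Until the end of Section~\ref{sec sylow} we fix $n\in\NN$ and a prime $p$. We write $\nu_p$ for the $p$-adic valuation, $R:=\ZZ_{(p)}$ for the localization of $\ZZ$ at $p$, and $\ZZ_p$ for its completion. Let $m$ and $m'$ be the $p$-parts of $\ell(n)$ and $e(n)$, respectively. Then
\begin{equation}\label{eqn m}
m\leq n<pm\quad\text{ and }\quad m'=\begin{cases}pm&\text{ if } n\geq (p-1)m\,,\\ m&\text{ if } n<(p-1)m\,.\end{cases}
\end{equation}

(b)\, For a finite group $S$ we set $\hat S:=|S|^{-1}\sum_{g\in S}g\in\QQ S$. The augmentation ideal of $RS$ is denoted by $I_S$, and the set of $S$-fixed points of a module $L$ by $L^S$. A lattice $L$ is regarded as a subset of $\QQ L:=\QQ\otimes L$, and is called {\sl irreducible} if $\QQ L$ is simple.
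\end{nota}

\begin{noth}\label{noth orders}{\bf Maximal orders.}\,
The following facts can be found in \cite[\S\S 10--12, \S 17, \S\S 21--22]{Reiner}.

\smallskip

(a)\, Every $R$-order in a simple $\QQ$-algebra is contained in a maximal $R$-order $\fM$. Every $\fM$-lattice $X$ is projective, and $\End_\fM(X)$ is again a maximal order. Every non-zero two-sided ideal $\fc$ of $\fM$ has an inverse $\fc^{-1}\supseteq\fM$, a two-sided fractional ideal with $\fc\fc^{-1}=\fM=\fc^{-1}\fc$.

\smallskip

(b)\, The maximal orders of a semisimple algebra are the products of maximal orders of its simple factors. The completion of a maximal $R$-order is a maximal $\ZZ_p$-order.

\smallskip

(c)\, Let $\Delta$ be a finite-dimensional division algebra over $\QQ_p$. The $p$-adic absolute value extends uniquely to a discrete absolute value $|\cdot|$ on $\Delta$. With $\cO_\Delta:=\{x\in\Delta:|x|\leq 1\}$, every maximal order in $\Mat_{t\times t}(\Delta)$ is conjugate to $\Mat_{t\times t}(\cO_\Delta)$.
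\end{noth}

\begin{noth}\label{noth trace}{\bf Relative traces.}\,
Let $H\leq G$, let $[G/H]$ be a set of left coset representatives, and let $L$ be a $G$-module. For an $H$-endomorphism $\psi$ of $L$ one has the $G$-endomorphism
$$\Tr_H^G(\psi):=\sum_{g\in[G/H]}g\psi g^{-1}\,.$$
Suppose that $\psi=\beta\alpha$, for $H$-homomorphisms $\alpha:L\to X$ and $\beta:X\to L$. Then $\Tr_H^G(\psi)$ factors through $\ind_H^G(X)$, by means of $x\mapsto\sum_g g\otimes\alpha(g^{-1}x)$ and $g\otimes y\mapsto g\beta(y)$. So the property of factoring through a permutation lattice is preserved by relative traces. It is clearly preserved by sums as well.
\end{noth}

\begin{lemma}\label{lemma conductor}
Let $Q$ be a finite group, let $\eps$ be a primitive central idempotent of $\QQ Q$, and let $\fM\supseteq\eps RQ$ be a maximal $R$-order in $\eps\QQ Q$. Let $\fc$ be a non-zero two-sided ideal of $\fM$ with $\fc\subseteq RQ$. Then, for every $\fM$-lattice $X$, the inclusion $X\to\fc^{-1}X$ factors through a free $RQ$-lattice.
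\end{lemma}

\begin{proof}
Since $X$ is a direct summand of a free $\fM$-lattice, we may assume $X=\fM$. Write $\eps=\sum_{j=1}^tc_jd_j$ with $c_j\in\fc$ and $d_j\in\fc^{-1}$. The inclusion is the composite of the $RQ$-homomorphisms
$$\fM\to(RQ)^t,\ x\mapsto(xc_j)_j\quad\text{ and }\quad (RQ)^t\to\fc^{-1},\ (y_j)_j\mapsto\sum_{j=1}^t y_jd_j\,.\qedhere$$
\end{proof}

\section{Averaging over $p$-groups}\label{sec average}

This section contains an auxiliary estimate. For cyclic groups, inequalities of this kind are familiar from the work of Lenstra and Oort \cite{LO}, Lorenzini \cite{Lorenzini} and Edixhoven \cite{Edixhoven} on N\'eron models. Lacking a reference for arbitrary $p$-groups, we include a proof. It is a degree argument of Chevalley--Warning type, applied to the following extension of Ehrhart's Theorem.

\begin{thm}[Bernstein \cite{Bernstein}, McMullen \cite{McMullen}]\label{thm mcmullen}
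Let $B_1,\ldots,B_f\subseteq\RR^d$ be non-empty convex polytopes with vertices in $\ZZ^d$. Then there is a polynomial of total degree at most $d$ whose value at each $(j_1,\ldots,j_f)\in\NN_0^f$ is the number of points of $\ZZ^d$ in $j_1B_1+\cdots+j_fB_f$.
\end{thm}

\begin{lemma}\label{lemma average}
Let $S$ be a finite $p$-group and $L$ an $RS$-lattice of rank $n$. Choose an $R$-basis $\{b_1,\ldots,b_f\}$ of $\hat SL$ and powers $q_1,\ldots,q_f\geq 1$ of $p$ such that $\{q_1b_1,\ldots,q_fb_f\}$ is an $R$-basis of $L^S$. Then $q_1+\cdots+q_f\leq n$.
\end{lemma}

\begin{proof}
Choose $x_i\in L$ with $\hat Sx_i=b_i$, and a $\ZZ S$-lattice $L_0\subseteq L$ of rank $n$ containing $x_1,\ldots,x_f$. Let $B_i\subseteq\RR\otimes_\ZZ L_0$ be the convex hull of the orbit $Sx_i$. For $j\in\NN_0^f$ set
$$\Omega(j):=L_0\cap(j_1B_1+\cdots+j_fB_f)\quad\text{ and }\quad E(j):=|\Omega(j)|\,.$$
The lattice polytopes $B_i-x_i$ lie in the kernel of $\hat S$, a rational subspace of dimension $n-f$. By Theorem~\ref{thm mcmullen}, $E$ is a polynomial of total degree at most $n-f$. Clearly $E(0)=1$.

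Let $j\neq 0$ be such that $0\leq j_i<q_i$ for all $i$. The group $S$ permutes $\Omega(j)$. A fixed point $y$ would satisfy $y=\hat Sy=\sum_ij_ib_i$, but this element does not lie in $L^S$. Hence there is no fixed point, and $p$ divides $E(j)$.

Let $\partial_i$ be the forward difference operator in the $i$th variable. Then $(\partial_1^{q_1-1}\cdots\partial_f^{q_f-1}E)(0)$ is an integral linear combination of the values $E(j)$ with $0\leq j_i<q_i$, in which $E(0)$ has coefficient $\pm1$. It is thus congruent to $\pm1$ modulo $p$, and in particular non-zero. This forces $\sum_i(q_i-1)\leq\deg E\leq n-f$.
\end{proof}

\begin{cor}\label{cor average}
Let $T$ be a finite $p$-group, let $S\trianglelefteq T$, and let $L$ be an $RT$-lattice of rank $n$. Then

\smallskip

{\rm (a)}\, $m\hat SL\subseteq L$;

\smallskip

{\rm (b)}\, $I_T^k\,m\hat SL\subseteq pL$, for all $k\geq\lfloor n/m\rfloor$.
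\end{cor}

\begin{proof}
In the notation of Lemma~\ref{lemma average}, each $q_i$ is at most $n$, and so divides $m$. This gives (a). The $\FF_pT$-module $Y:=(m\hat SL+pL)/pL$ is spanned by the images of those $mb_i$ with $q_i=m$, and there are at most $\lfloor n/m\rfloor$ such indices. All composition factors of $Y$ are trivial, since $T$ is a $p$-group. Hence $I_T^kY=\{0\}$, which is (b).
\end{proof}

\section{Rational representations of $p$-groups}\label{sec roquette}

Call a finite $p$-group a {\sl Roquette group} if it is cyclic (possibly trivial), generalized quaternion of order at least $8$, or dihedral or semidihedral of order at least $16$.

\begin{thm}[Roquette \cite{Roquette}; see {\cite[Sections 9.3, 9.4]{Bouc}}]\label{thm roquette}
Let $P$ be a finite $p$-group.

\smallskip

{\rm (a)}\, Up to isomorphism, every Roquette group $Q$ has exactly one faithful simple $\QQ Q$-module $\Phi_Q$.

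\smallskip

{\rm (b)}\, For every simple $\QQ P$-module $W$ there are subgroups $S\trianglelefteq T\leq P$ such that $Q:=T/S$ is a Roquette group, $W\cong\ind_T^P(\Phi_Q)$, and $\End_{\QQ P}(W)\cong\End_{\QQ T}(\Phi_Q)$.
\end{thm}

\begin{nota}\label{nota section}
Let $T$ be a finite $p$-group, and let $S\trianglelefteq T$ be such that $Q=T/S$ is a Roquette group. We identify $\QQ Q$ with $\hat S\QQ T$, and $RQ$ with $\hat SRT$. If $Q$ is trivial, set $\eps:=\hat S$. Otherwise $Q$ has a unique minimal normal subgroup $Z/S$, which has order $p$. In this case we fix $z\in Z\smallsetminus S$ and set
$$\eps:=\hat S-\hat Z\,.$$
By Theorem~\ref{thm roquette}(a), $\eps$ is the primitive central idempotent of $\QQ T$ belonging to $\Phi_Q$. We write $\Lambda:=\eps RT$. If $L$ is an $RT$-lattice of rank $n$, then Corollary~\ref{cor average}(a) gives
\begin{equation}\label{eqn Lambda}
m\Lambda L=m\eps L\subseteq L\,.
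\end{equation}
\end{nota}

\begin{lemma}\label{lemma idempotents}
Let $W_1,\ldots,W_h$ represent the simple $\QQ P$-modules of a finite $p$-group $P$. For each $W_i$ choose $S_i\trianglelefteq T_i$ as in Theorem~\ref{thm roquette}(b), and let $\eps_i$ be the corresponding idempotent. Then
\begin{equation}\label{eqn one}
1=\sum_{i=1}^h\,\sum_{g\in[P/T_i]}g\eps_ig^{-1}
\end{equation}
is a decomposition into pairwise orthogonal idempotents of $\QQ P$.
\end{lemma}

\begin{proof}
Write $\Phi_i:=\Phi_{T_i/S_i}$. By Frobenius reciprocity, $\Hom_{\QQ T_i}(\Phi_i,W_j)\cong\Hom_{\QQ P}(W_i,W_j)$. So $\Phi_i$ does not occur in the restriction of $W_j$ for $j\neq i$, and it occurs exactly once in the restriction of $W_i$. Hence $\eps_i$ annihilates $W_j$ for $j\neq i$, and acts on $W_i=\bigoplus_{g\in[P/T_i]}g\otimes\Phi_i$ as the projection onto the summand $1\otimes\Phi_i$. Then $g\eps_ig^{-1}$ acts as the projection onto $g\otimes\Phi_i$. The lemma follows, since $\QQ P$ acts faithfully on $W_1\oplus\cdots\oplus W_h$.
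\end{proof}

The next two sections prove the following strengthening of (\ref{eqn Lambda}).

\begin{thm}\label{thm section}
Keep Notation~\ref{nota section}. There are a maximal $R$-order $\fM\supseteq\Lambda$ in $\eps\QQ T$ and a non-zero two-sided ideal $\fc$ of $\fM$ with $\fc\subseteq RQ$ such that
$$m\fM L\subseteq L\quad\text{ and }\quad m'\fc^{-1}L\subseteq L\,,$$
for every $RT$-lattice $L$ of rank $n$.
\end{thm}

\section{The cyclic case}\label{sec cyclic}

In this section $Q$ is cyclic, as it always is for $p\geq 3$.

\begin{proof}[Proof of Theorem~\ref{thm section} for cyclic $Q$]
We have $\Lambda\cong R[\zeta]$, for a root of unity $\zeta$ of order $|Q|$. This is a maximal order, so we take $\fM:=\Lambda$, and the first inclusion is (\ref{eqn Lambda}). If $Q$ is trivial, we take $\fc:=\Lambda$ and are done, since $m$ divides $m'$.

Let $Q$ be non-trivial. As $(1-z)\hat Z=0$, we have
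$$\lambda:=(1-z)\eps=(1-z)\hat S\,.$$
Therefore $\fc:=\lambda\Lambda$ is contained in $RQ$. The element $z\eps$ is a primitive $p$th root of unity in $\Lambda$. Hence $\fc^{p-1}=p\Lambda$, that is, $\fc^{-1}=p^{-1}\fc^{p-2}$.

If $m'=pm$, then $m'\fc^{-1}\subseteq m\Lambda$, and (\ref{eqn Lambda}) applies. Otherwise $m'=m$, and (\ref{eqn m}) shows that $1\leq\lfloor n/m\rfloor\leq p-2$. Now Corollary~\ref{cor average}(b) gives
$$m'\fc^{-1}L=p^{-1}(1-z)^{p-2}\,m\hat SL\subseteq L\,.\qedhere$$
\end{proof}

\section{The non-cyclic case}\label{sec two}

Now let $p=2$, and let $Q$ be a non-cyclic Roquette group. Here $\Lambda$ is not maximal, and enlarging it might seem to cost a factor $2$. Corollary~\ref{cor average}(b) will compensate for this, once we know that $\Lambda$ is close enough to a maximal order.

\begin{lemma}\label{lemma sqrt}
There are a maximal $R$-order $\fM\supseteq\Lambda$ in $\eps\QQ T$ and a two-sided ideal $\fa$ of $\fM$ such that $\fa\subseteq\Lambda$ and $\fa^2=2\fM$.
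\end{lemma}

\begin{proof}
Let $|Q|=2^{k+1}$. Suppose first that $k=2$, so that $Q$ is the quaternion group. Then $\Lambda$ is the $R$-span of the standard basis $1,\mathbf i,\mathbf j,\mathbf k$ of the rational quaternions. Take the Hurwitz order $\fM:=\Lambda+R\omega$, where $\omega:=(1+\mathbf i+\mathbf j+\mathbf k)/2$. Its radical is $\fa:=(1+\mathbf i)\fM$, and $\fa^2=2\fM$. Since $(1+\mathbf i)\omega=\mathbf i+\mathbf k$, we have $\fa\subseteq\Lambda$.

Now let $k\geq 3$. The group $Q$ has a cyclic subgroup of index $2$, and accordingly
$$\Lambda=\cO\oplus\cO b\,,\quad\text{ where }\ \cO=R[\zeta]\,,\quad b^2=\pm1\,,\quad b\zeta b^{-1}=\sigma(\zeta)\,.$$
Here $\zeta$ is a root of unity of order $2^k$, and $\sigma$ is an automorphism of $\QQ(\zeta)$ with $\sigma(\zeta)=\pm\zeta^{-1}$. Thus $\QQ\Lambda$ is a quaternion algebra over the fixed field of $\sigma$, with reduced trace $\trd(u+vb)=u+\sigma(u)$ for $u,v\in\QQ(\zeta)$.

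Let $\fM$ be any maximal order containing $\Lambda$, and let $x=u+vb\in\fM$. Reduced traces of elements of $\fM$ are integral over $R$. With $\delta:=\zeta-\sigma(\zeta)$ we get
$$\delta u=\trd(\zeta x)-\sigma(\zeta)\trd(x)\in\cO\,.$$
The same argument for $xb^{-1}$ gives $\delta v\in\cO$. Hence $\delta\fM\subseteq\Lambda$.

Let $\nu$ be the valuation of the discrete valuation ring $\cO$ with $\nu(2)=1$. Both $\zeta^2$ and $-\zeta^2$ have order $2^{k-1}$, so $\nu(\delta)=2^{2-k}\leq 1/2$. The element
$$\theta:=\big((1-\zeta)(1-\sigma(\zeta))\big)^{2^{k-3}}\in\cO$$
is fixed by $\sigma$, hence central, and $\nu(\theta)=1/2$. So $\fa:=\theta\fM$ is a two-sided ideal with $\fa^2=2\fM$ and $\fa\subseteq\cO\delta\fM\subseteq\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm section} for non-cyclic $Q$]
By (\ref{eqn m}) we have $m'=2m$ and $\lfloor n/m\rfloor=1$. As a non-zero quotient of the local ring $RT$, the ring $\Lambda$ is local, with radical $J=2\Lambda+I_T\eps$. Corollary~\ref{cor average}(b), applied to $S$ and to $Z$, gives $I_T\,m\eps L\subseteq 2L$. Together with (\ref{eqn Lambda}) this shows that
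$$mJL\subseteq 2L\,.$$

Take $\fM$ and $\fa$ as in Lemma~\ref{lemma sqrt}. The proper ideal $\fa$ contains no unit of $\Lambda$, so $\fa\subseteq J$. Since $\fM\subseteq\fa^{-1}=\frac12\fa$, we obtain
$$m\fM L\subseteq m\fa^{-1}L\subseteq\tfrac12\,mJL\subseteq L\,.$$
Finally set $\fc:=2\fa$. As $2\eps=(1-z)\hat S$, we have $\fc\subseteq2\Lambda\subseteq RQ$. Moreover $m'\fc^{-1}=m\fa^{-1}$, so that $m'\fc^{-1}L\subseteq L$ as well.
\end{proof}

Theorem~\ref{thm section} is now established in all cases, and $p$ is again arbitrary.

\begin{cor}\label{cor order}
Let $P$ be a finite $p$-group, let $L$ be an $RP$-lattice of rank $n$, and let $V:=\QQ L$. Then there is a maximal $R$-order $\fN$ in $\End_{\QQ P}(V)$ such that $m\fN L\subseteq L$.
\end{cor}

\begin{proof}
We use the notation of Lemma~\ref{lemma idempotents}. Let $\fM_i\subseteq\eps_i\QQ T_i$ be the order given by Theorem~\ref{thm section}, and set $X_i:=\fM_iL$. This is an $\fM_i$-lattice spanning $\eps_iV$. By (\ref{eqn one}) and Theorem~\ref{thm section}, the lattice
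$$X:=\bigoplus_{i=1}^h\,\bigoplus_{g\in[P/T_i]}gX_i$$
satisfies $L\subseteq X$ and $mX\subseteq L$. By Lemma~\ref{lemma idempotents}, restriction is an algebra isomorphism
$$\End_{\QQ P}(V)\to\prod_{i=1}^h\End_{\QQ T_i}(\eps_iV)\,,$$
with inverse $(\psi_i)_i\mapsto\sum_i\Tr_{T_i}^P(\psi_i\eps_i)$. Let $\fN$ be the preimage of $\prod_i\End_{\fM_i}(X_i)$. It is a maximal order by \ref{noth orders}, and it preserves $X$. Hence $m\fN L\subseteq mX\subseteq L$.
\end{proof}

\section{Passing from a Sylow subgroup to $G$}\label{sec sylow}

In this section we work over $\QQ_p$, and prove the following.

\begin{thm}\label{thm sylow}
Let $G$ be a finite group with Sylow $p$-subgroup $P$, let $V$ be a $\QQ_pG$-module, and let $\fN$ be a maximal $\ZZ_p$-order in $\End_{\QQ_pP}(V)$. Then every chain of $\QQ_pG$-submodules of $V$ has a splitting all of whose projections lie in $\Tr_P^G(\fN)$.
\end{thm}

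The lattice $\Tr_P^G(\fN)$ need not be closed under multiplication. We shall control instead the growth of products of elements of its dual lattice.

\begin{nota}\label{nota radius}
Let $H$ be a finite group, $U$ a simple $\QQ_pH$-module, and $\Delta_U:=\End_{\QQ_pH}(U)$. We write $\tr$ for the trace of a $\QQ_p$-linear map, and set
$$r(U):=\min\{|x|:x\in\Delta_U,\ \tr(x)\notin\ZZ_p\}\,.$$
The set on the right is non-empty and bounded away from $0$. As $|\cdot|$ is discrete, the minimum exists and is positive.

For a $\QQ_pH$-module $V$, let $V[U]$ be its $U$-homogeneous component. Let $\rho>0$. A subset $\cX\subseteq\End_{\QQ_pH}(V)$ is called {\sl $\rho$-bounded on $V[U]$} if there is a constant $c$ such that
$$\big\|(x_1\cdots x_k)_{|V[U]}\big\|\leq c\rho^k\,,\quad\text{ for all }k\in\NN\text{ and }x_1,\ldots,x_k\in\cX\,.$$
Here $\|\cdot\|$ is any norm on the $\QQ_p$-vector space $\End_{\QQ_pH}(V[U])$. All such norms are equivalent, so the choice does not matter.
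\end{nota}

The next lemma combines the construction of norms due to Rota and Strang \cite{RS} with the existence of orthogonal bases, for which see also \cite[Chapter II, \S1]{Weil}.

\begin{lemma}\label{lemma norm}
Keep Notation~\ref{nota radius}, and suppose that $\cX$ is $\rho$-bounded on $V[U]$, for some $\rho<r(U)$. Let a chain of submodules of $V[U]$ be given. Then $V[U]$ has a decomposition into simple summands such that

\smallskip

{\rm (a)}\, each member of the chain is a sum of some of the summands;

\smallskip

{\rm (b)}\, $\tr(\pi x_{|V[U]})\in\ZZ_p$, for every $x\in\cX$ and each projection $\pi$ of the decomposition.
\end{lemma}

\begin{proof}
Let $\Delta:=\Delta_U$, and consider the right $\Delta$-vector space $Y:=\Hom_{\QQ_pH}(U,V)$. Let $\|\cdot\|_0$ be the maximum norm with respect to some $\Delta$-basis of $Y$, and define
$$\|y\|:=\sup\{\rho^{-k}\|x_1\cdots x_ky\|_0: k\in\NN_0,\ x_1,\ldots,x_k\in\cX\}\,.$$
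This is finite by hypothesis. It is an ultrametric norm satisfying $\|y\delta\|=\|y\|\,|\delta|$ and $\|xy\|\leq\rho\|y\|$, for $\delta\in\Delta$ and $x\in\cX$.

The given chain yields a chain of subspaces of $Y$, which we refine to a full flag $\{0\}=Y_0\subset\cdots\subset Y_t=Y$. Let $\phi_i$ be a linear form on $Y_i$ with kernel $Y_{i-1}$. By compactness, $|\phi_i(y)|/\|y\|$ attains its maximum on $Y_i\smallsetminus\{0\}$, say at $y_i$. For $y=y'+y_i\delta$ with $y'\in Y_{i-1}$ this gives $\|y\|\geq\|y_i\delta\|$, and hence $\|y\|=\max\{\|y'\|,\|y_i\delta\|\}$. By induction,
$$\Big\|\sum_{i=1}^ty_i\delta_i\Big\|=\max_i\|y_i\|\,|\delta_i|\,,\quad\text{ for all }\delta_1,\ldots,\delta_t\in\Delta\,.$$

The decomposition $V[U]=y_1(U)\oplus\cdots\oplus y_t(U)$ satisfies (a). For $x\in\cX$ write $xy_i=\sum_jy_jx_{ji}$ with $x_{ji}\in\Delta$. Then $\|y_i\|\,|x_{ii}|\leq\|xy_i\|\leq\rho\|y_i\|$, so that $|x_{ii}|<r(U)$. If $\pi$ is the projection onto $y_i(U)$, we get $\tr(\pi x_{|V[U]})=\tr(x_{ii})\in\ZZ_p$.
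\end{proof}

\begin{lemma}\label{lemma restrict}
Let $P\leq G$, and let $U$ be a simple $\QQ_pG$-module. Then $U$ has a simple $\QQ_pP$-submodule $W$ with $r(W)\leq r(U)$.
\end{lemma}

\begin{proof}
Choose $x\in\Delta_U$ with $|x|=r(U)$ and $\tr(x)\notin\ZZ_p$. The absolute value is a norm on the $\QQ_p$-vector space $\Delta_U$, and $|x^k|=r(U)^k$. So $\{x\}$ is $r(U)$-bounded on each homogeneous component $U[W]$ of the $\QQ_pP$-module $U$. Assume that $r(U)<r(W)$ for every $W$ that occurs. By Lemma~\ref{lemma norm}(b) with $H=P$, the trace of $x$ on each $U[W]$ then lies in $\ZZ_p$. This contradicts $\tr(x)\notin\ZZ_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm sylow}]
Let $D:=\End_{\QQ_pG}(V)$. This algebra is semisimple and acts faithfully on $V$, so the form $(x,y)\mapsto\tr(xy)$ on $D$ is non-degenerate. The $\ZZ_p$-lattice $\Tr_P^G(\fN)$ spans $D$. For $x\in D$ and $y\in\fN$ we have $\tr(x\Tr_P^G(y))=[G:P]\tr(xy)$, and $[G:P]$ is a unit in $\ZZ_p$. Hence the dual of $\Tr_P^G(\fN)$ is
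$$\cX:=\{x\in D:\tr(x\fN)\subseteq\ZZ_p\}\,.$$
By duality, an element $\pi\in D$ lies in $\Tr_P^G(\fN)$ if and only if $\tr(\pi\cX)\subseteq\ZZ_p$.

Let $U$ be a simple $\QQ_pG$-submodule of $V$. We claim that $\cX$ is $\rho$-bounded on $V[U]$, for some $\rho<r(U)$. Choose $W$ as in Lemma~\ref{lemma restrict}, let $\Delta:=\Delta_W$, and let $\rho$ be the largest value of $|\cdot|$ on $\Delta$ that is smaller than $r(W)$. By \ref{noth orders}(b),(c), we can identify the $\QQ_pP$-module $V[W]$ with some $W^t$ in such a way that the corresponding factor of $\fN$ becomes $\Mat_{t\times t}(\cO_\Delta)$.

Let $\xi\in\Delta$ be a matrix entry of $x_{|V[W]}$, where $x\in\cX$. Then $\tr(\xi\cO_\Delta)\subseteq\ZZ_p$. The set $\xi\cO_\Delta$ consists of all elements of absolute value at most $|\xi|$. Hence $|\xi|<r(W)$, that is, $|\xi|\leq\rho$. So, for a product of $k$ elements of $\cX$, all matrix entries on $V[W]$ have absolute value at most $\rho^k$. Now $V[U]\cap V[W]$ generates $V[U]$ as a $\QQ_pG$-module. Thus an element of $D$ that vanishes on $V[W]$ also vanishes on $V[U]$. In other words, $x_{|V[U]}$ is a $\QQ_p$-linear function of $x_{|V[W]}$, for $x\in D$. Linear maps between finite-dimensional spaces are bounded, and $\rho<r(W)\leq r(U)$. This proves the claim.

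Write the given chain as in (\ref{eqn chain}), and apply Lemma~\ref{lemma norm} to the chain $(V_j\cap V[U])_j$ in each homogeneous component. We obtain a decomposition of $V$ into simple $\QQ_pG$-modules whose projections lie in $\Tr_P^G(\fN)$, and such that each $V_j$ is a sum of summands. Let $U_j$ be the sum of those summands that lie in $V_j$ but not in $V_{j-1}$. Then $U_1,\ldots,U_s$ is a splitting as required.
\end{proof}

\section{Proofs of the main results}\label{sec proofs}

The prime $p$ now varies, and we write $m_p$ and $m_p'$ for the numbers $m$ and $m'$ of Notation~\ref{nota basic}.

\begin{proof}[Proof of Theorem~\ref{thm maschke}]
(a)\, Let $V:=\QQ L$, let a chain (\ref{eqn chain}) be given, and set $L_p:=\ZZ_p\otimes L$. For a prime $p$, apply Corollary~\ref{cor order} to $\ZZ_{(p)}L$ and a Sylow $p$-subgroup $P$ of $G$. After completion we have a maximal order $\fN$ in $\End_{\QQ_pP}(\QQ_p\otimes V)$ with $m_p\fN L_p\subseteq L_p$. As $L_p$ is $G$-stable, also $m_p\Tr_P^G(\fN)L_p\subseteq L_p$. By Theorem~\ref{thm sylow}, the completed chain therefore has a splitting whose projections $\pi_{p,1},\ldots,\pi_{p,s}$ satisfy
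\begin{equation}\label{eqn local}
m_p\pi_{p,j}(L_p)\subseteq L_p\,.
\end{equation}

It remains to find one rational splitting that has this property at all primes. Fix any splitting over $\QQ$, with projections $\pi_1,\ldots,\pi_s$. Let $\Sigma$ be the finite set of primes $p$ for which some $\pi_j$ does not preserve $L_p$. Consider the $\QQ$-vector space
$$\mathfrak{n}:=\{x\in\End_{\QQ G}(V):x(V_j)\subseteq V_{j-1}\text{ for }1\leq j\leq s\}\,,$$
whose elements are nilpotent. For $p\in\Sigma$, the map $u_p:=\sum_j\pi_{p,j}\pi_j$ induces the identity on each factor of the completed chain. Thus $u_p\in1+\QQ_p\otimes\mathfrak{n}$, and $\pi_{p,j}=u_p\pi_ju_p^{-1}$.

By the Chinese Remainder Theorem there is some $x\in\mathfrak{n}$ that is arbitrarily close to $u_p-1$ for all $p\in\Sigma$, and that preserves $L_p$ for all $p\notin\Sigma$. Set $u:=1+x$. The maps $u\pi_ju^{-1}$ are the projections of a splitting of (\ref{eqn chain}). They satisfy (\ref{eqn local}) for $p\in\Sigma$, since this is an open condition. For $p\notin\Sigma$ they preserve $L_p$, since $u$, $u^{-1}$ and $\pi_j$ do. So the denominator of this splitting divides $\prod_pm_p=\ell(n)$. The last assertion of (a) follows by starting with a composition series and setting $L_j:=L\cap U_j$.

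\smallskip

(b)\, Let $q\leq n$, let $G$ be cyclic of order $q$, and let $L:=\ZZ G\oplus\ZZ^{n-q}$. The chain $\{0\}\subseteq V^G\subseteq V$ has only one splitting, and its first projection is $\hat G$. In any decomposition of $V$ into simple modules, $\hat G$ is a sum of some of the projections. Since $d\hat GL\subseteq L$ only if $q$ divides $d$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm perm}]
(a)\, The integers $d$ for which $d\id_L$ factors through a permutation $\ZZ G$-lattice form an ideal. It suffices to show that, for every prime $p$, this ideal contains a positive integer with $p$-part $m'_p$.

Let $P$ be a Sylow $p$-subgroup of $G$, let $R:=\ZZ_{(p)}$, and set $N:=RL$. Choose $S_i,T_i,\eps_i$ as in Lemma~\ref{lemma idempotents}, and $\fM_i,\fc_i$ as in Theorem~\ref{thm section}. By that theorem, $m'_p\eps_i$ acts on $N$ as the composite of $RT_i$-homomorphisms
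$$N\xrightarrow{\ \eps_i\ }\fM_iN\hookrightarrow\fc_i^{-1}N\xrightarrow{\ m'_p\ }N\,.$$
By Lemma~\ref{lemma conductor}, the middle map factors through a free $R[T_i/S_i]$-lattice, which is a permutation $RT_i$-lattice. From (\ref{eqn one}) we get
$$[G:P]\,m'_p\id_N=\sum_{i=1}^h\Tr_{T_i}^G(m'_p\eps_i)\,.$$
By \ref{noth trace}, this map factors through a permutation $RG$-lattice. Multiplying both factors by an integer prime to $p$, we obtain a factorization over $\ZZ$.

\smallskip

(b)\, Let $q\leq n+1$, let $G$ be cyclic of order $q$, and let $I$ be the augmentation ideal of $\ZZ G$. The lattice $L:=I\oplus\ZZ^{n+1-q}$ has rank $n$, and $H^1(G,L)\cong\ZZ/q\ZZ$. The first cohomology of a permutation lattice vanishes. So, if $d\id_L$ factors through one, then $q$ divides $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor lattices}]
(a)\, Let $0\to L'\to N\to L\to 0$ be an extension, and let $d:=\ell(n+n')$. By Theorem~\ref{thm maschke} there is a $\QQ G$-projection $\pi$ of $\QQ N$ onto $\QQ L'$ with $d\pi(N)\subseteq N\cap\QQ L'=L'$. Thus $d\id_{L'}$ extends to $N$, which means that $d$ annihilates the class of the extension.

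\smallskip

(b)\, The hypothesis forces $n'=n$. Let $q$ be the $p$-part of $\ell(2n)$, so that $q<p^k$. Let $\phi:L\to L'$ be a $\ZZ$-linear map inducing the given isomorphism. Consider the exact sequence
$$\Hom_{\ZZ G}(L,L')\to\Hom_{\ZZ G}(L,L'/p^kL')\to\Ext^1_{\ZZ G}(L,L')\,.$$
The image of the second map is a $p$-group, and so is annihilated by $q$, by (a). Hence there is some $\psi\in\Hom_{\ZZ G}(L,L')$ with $\psi\equiv q\phi\pmod{p^k}$. Then $q^{-1}\psi$ is a $\ZZ G$-homomorphism $L\to L'$ that is congruent to $\phi$ modulo $p$. Its determinant is prime to $p$, and the claim follows.

\smallskip

(c)\, Let $i:=\lfloor a/2\rfloor$ and $d:=\ell(2n)$. We apply Theorem~\ref{thm maschke} to the lattice $L'\oplus p^iL$ and the diagonal submodule of $\QQ L\oplus\QQ L$. Since $\End_{\QQ G}(\QQ L)=\QQ$, a projection onto the diagonal sends $(x,y)$ to $(w,w)$, where $w=cx+(1-c)y$ for a fixed $c\in\QQ$. So there is some $c\in\QQ$ with
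$$dcL'\subseteq p^iL\quad\text{ and }\quad d(1-c)p^iL\subseteq L'\,.$$
The first inclusion gives $\nu_p(dc)\geq i$, and the second gives $\nu_p(d(1-c))\geq a-i\geq i$. Adding, we get $i\leq\nu_p(d)=\lfloor\log_p(2n)\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor tori}]
(a)\, Let $\mathbf T$ be an $n$-dimensional torus over a field $F$. Apply Theorem~\ref{thm perm} to its character lattice and the Galois group of a finite Galois splitting field. It shows that the $e(n)$th power map of $\mathbf T$ factors through a quasi-trivial torus. The first Galois cohomology group of such a torus vanishes, by Shapiro's Lemma and Hilbert's Theorem~90. Hence $e(n)$ annihilates $H^1(F,\mathbf T)$.

Conversely, let $q\leq n+1$, and let $K$ be the unramified extension of degree $q$ of a $p$-adic field $F$. The norm-one torus of $K/F$ has dimension $q-1$, and its first cohomology group is $F^\times/N_{K/F}(K^\times)\cong\ZZ/q\ZZ$. Multiplying by a split torus gives an $n$-dimensional torus with a torsor of period $q$.

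\smallskip

(b)\, Let $G\leq\GL(L)$ be the point group of $\Gamma$. The eigenvalues of its elements are roots of unity of degree at most $n$ over $\QQ$, so the exponent of $G$ divides $e(n)$. For $H\leq G$ one has $H^2(G,\ZZ[G/H])\cong\Hom(H,\QQ/\ZZ)$. Thus $e(n)$ annihilates the second cohomology of every permutation $\ZZ G$-lattice. By Theorem~\ref{thm perm}, $e(n)^2$ annihilates $H^2(G,L)\cong H^1(G,\RR L/L)$.

The translation parts of $\Gamma$ define a cocycle $\tau:G\to\RR L/L$, and moving the origin changes $\tau$ by an arbitrary coboundary. We have shown that $e(n)^2\tau$ is a coboundary. Since $\RR L/L$ is divisible, the origin can be chosen so that $e(n)^2\tau=0$.
\end{proof}

\begin{rem}\label{rem sharp}
(a)\, The logarithmic growth in Corollary~\ref{cor lattices}(c) is unavoidable. If $n+1=p^a\geq 3$, then the root lattice of type $A_n$ and its dual are lattices for the symmetric group of degree $n+1$, and their quotient is cyclic of order $p^a$.

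\smallskip

(b)\, We do not claim that Corollary~\ref{cor tori}(b) is optimal. For $n\geq 2$, screw motions show that every integer that can replace $e(n)^2$ there is a multiple of $e(n-1)$.
\end{rem}

Theorem~\ref{thm maschke} is exact, but the constant in Theorem~\ref{thm perm} is only determined up to the gap described in the introduction.

\begin{ques}
Can $e(n)$ be replaced by $\ell(n+1)$ in Theorem~\ref{thm perm}(a)?
\end{ques}

\end{document}
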